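\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hpc}{h_{\rm pc}}
\DeclareMathOperator{\card}{card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[Diffuse diffraction and zero entropy]
{Deep zeros of the diffuse diffraction imply \\[1mm]
zero entropy for Delone sets \\[1mm] of finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Delone set in $\R^d$ with finite local complexity and
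uniform cluster frequencies, and let $g$ be the density of the
absolutely continuous part of its diffraction. We prove that the patch
counting entropy vanishes unless $\log g$ is locally in $L^p$ for all
$p<1$ and the spherical averages of $g$ have a locally integrable
logarithm. Examples of positive entropy show that the exponent $1$ is
critical and that the second criterion is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Diffraction and entropy test the order of a point set in different
ways. The first depends on pair correlations only, while the second
counts patches of all sizes. Baake, Lenz and Richard \cite{BLR} proved
that a Delone set in $\R^d$ with finite local complexity (FLC) and
uniform cluster frequencies (UCF) has vanishing patch counting entropy
when its diffraction is pure point. That hypothesis excludes both
continuous components of the diffraction, on all of reciprocal space.
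We show that only the absolutely continuous component matters, and
that its behaviour on one small ball can suffice. Its density $g$ will
be called the \emph{diffuse intensity}. The result is the following
{\bf Theorem}:

\medskip\noindent
\textit{An FLC Delone set in $\R^d$ with UCF has patch counting
entropy $0$ as soon as one of the following holds on some ball $B$:
\begin{itemize}
\item $\int_B|\log g|^p=\infty$ for some $0<p<1$, as happens when $g$
vanishes on a subset of positive measure;
\item $\int_B\log\bar g=-\infty$, where $\bar g$ is the average of $g$
over the rotations about the centre of $B$.
\end{itemize}}

\medskip

Theorem~\ref{main} is a quantitative form of this statement. For
instance, a single zero with $g(k)\le\exp(-c|k-a|^{-d})$ near $a$
forces entropy $0$, whatever the singular part of the diffraction may
be.

The threshold is the correct one. For a radial function $u\ge0$ on a
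ball $B$, the condition $\int_B e^ug<\infty$ forces entropy $0$
\emph{if and only if} $\int_Bu=\infty$, see
Corollary~\ref{dichotomy}. The same holds without any symmetry of $u$
when $d=1$, and for subsets of products of one-dimensional Meyer sets,
such as Delone subsets of the Penrose or Ammann--Beenker vertex sets.
One endpoint remains open. We do not know whether positive entropy
implies $\log g\in L^1_{\rm loc}$ for \emph{every} FLC Delone set with
UCF when $d\ge2$. We prove this for all exponents $p<1$, and disprove
it for all $p>1$.

Without UCF, our estimates hold for each invariant measure of positive
entropy on the hull. FLC cannot be removed from that version:
Bj\"orklund \cite{Bj} realises actions induced from Bernoulli shifts
by Delone point processes whose diffraction vanishes on a punctured
neighbourhood of $0$. Nor is there a converse, since zero and positive
entropy can occur with the same diffraction \cite{BG}.

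\smallskip

The argument has four parts.
\begin{itemize}
\item[(i)] A sparse set of marked points, which carries little
entropy, confines all other points to a set of bounded density.
\item[(ii)] Revealing these points in any prescribed order yields a
measure $\kappa$ with one-sided support, an isolated atom at $0$ and
$|\widehat\kappa|^2\le\mathrm{const}\cdot g$. The constants do not
depend on the order.
\item[(iii)] Orders built from boxes, with side lengths adapted to
$g$, allow us to remove one coordinate at a time. This bounds the
level sets of $g$.
\item[(iv)] Half-space orders, averaged over all directions, give the
exact condition for $\bar g$.
\end{itemize}

The closest earlier results are as follows. Hauser \cite{Hau} extended
the theorem of \cite{BLR}, for topological entropy, to
$\sigma$-compact locally compact Abelian groups, still assuming pure
point diffraction. That positive entropy requires \emph{some}
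absolutely continuous diffraction can be deduced from the
Rokhlin--Sinai theorem and its multidimensional form \cite{KL}, and we
do not claim this as new. Nor do we claim the case of subsets of
$\Z^d$. There, $\int\log g=-\infty$ makes a site predictable from its
lexicographic past, by the theorems of Szeg\H{o} and Kolmogorov and of
Helson and Lowdenslager \cite{HL}, and the entropy vanishes. Related
lattice results are in \cite{BSW,AGL}. Step (ii) adapts the classical
use of innovations in these theories. What is missing for a general
Delone set is the periodicity of $g$ and the arrangement of the sites
in discrete layers, and steps (iii) and (iv) replace them. In the
continuum, spectral gaps are known to make bounded regions \cite{GL}
and certain cones \cite{LR} predictable from their complements. The
examples of \cite{Bj} show that a gap alone does not decide the
entropy.

Section~\ref{Delone} fixes the setting, and Section~\ref{Kernels}
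carries out (i) and (ii). Steps (iii) and (iv) occupy
Sections~\ref{Level} and \ref{Spherical}. The main theorem is
assembled in Section~\ref{Diffraction}, and Section~\ref{Examples}
contains the examples.

\section{Delone sets and their diffraction}\label{Delone}

Let $B_D$ be the closed ball of radius $D$ about $0$. Throughout,
$\omega\subset\R^d$ is a Delone set with covering radius $R$ that has
FLC, meaning that $\varDelta=\omega-\omega$ is locally finite. Its
patch counting entropy is
\[
 \hpc(\omega)=\limsup_{n\to\infty}\frac1{|B_n|}
 \log\card\{(\omega-x)\cap B_n : x\in\omega\}.
\]
The hull $\varOmega$ is the closure of the translation orbit of
$\omega$ in the local topology. It is a compact metric space, and each
$\xi\in\varOmega$ is a Delone set with the same radii and with
$\xi-\xi\subset\varDelta$. The hull is uniquely ergodic precisely when
$\omega$ has UCF \cite{Schl}. For an $\R^d$-invariant probability
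measure $m$ on $\varOmega$, let $h(m)$ be its metric entropy, that is,
the Kolmogorov--Sinai entropy of the $\Z^d$-subaction. We use the
following consequence of the equality of patch counting and
topological entropy \cite[Thm.~1]{BLR} and the variational principle
\cite{T}.

\begin{theorem}[\cite{BLR,T}]\label{vp}
If $\hpc(\omega)>0$, then $h(m)>0$ for some invariant probability
measure $m$ on $\varOmega$. \qed
\end{theorem}

Fix an invariant $m$, and write $\E$ for integration over $\xi$ with
respect to $m$. The autocorrelation is the measure
\[
 \gamma=\E\sum_{x\in\xi\cap[0,1)^d}\ \sum_{y\in\xi}\delta_{y-x},
\]
and $\rho=\gamma(\{0\})$ is the mean density of points. Fourier
transforms are taken with the kernel $e^{-2\pi\ii k\cdot x}$, in the
sense of tempered distributions. The diffraction $\widehat\gamma$ is a
positive, translation bounded measure \cite{Hof}. Under UCF, it is the
diffraction of $\omega$ itself \cite{Schl}. Let $g$ be a Borel density
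of its absolutely continuous part. The integrals of $g$ over unit
cubes are uniformly bounded. For cubes $Q_n$ whose sides tend to
infinity,
\begin{equation}\label{periodogram}
 I_n(k):=\frac1{|Q_n|}\,\E\Bigl|\sum_{x\in\xi\cap Q_n}
 e^{-2\pi\ii k\cdot x}\Bigr|^2\ \longrightarrow\ \widehat\gamma
\end{equation}
as distributions, since $I_n$ is the transform of $\gamma$ multiplied
by the function $|Q_n\cap(Q_n-z)|/|Q_n|$.

\begin{lemma}\label{growth}
The number $\card(\varDelta\cap B_D)$ grows at most polynomially in $D$.
\end{lemma}

\begin{proof}
Two points of $\omega$ at distance at most $D$ are joined by a chain
in $\omega$ with at most $D/R+1$ steps from $\varDelta\cap B_{3R}$,
compare \cite{Lag}. If this set has $q$ elements, the sum of the steps
takes at most $(D/R+2)^q$ values.
\end{proof}

We also need two standard facts from Fourier analysis. On $\R^j$, put
$\varpi(k)=\prod_i(1+k_i^2)^{-1}$ and $\|f\|_*=\int|f|\varpi$. We
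split points as $z=(t,z')$ and frequencies as $k=(s,k')$, with
$t,s\in\R$, and read $\R^0$ as a single point. Let
$P_y(s)=y/(\pi(s^2+y^2))$ be the Poisson kernel, and write
$\log=\log^+-\log^-$.

\begin{lemma}\label{hardy}
Let $\nu$ be a translation bounded complex measure on $\R^j$ such that
$\widehat\nu$ is a function with $\|\widehat\nu\|_*<\infty$.
\begin{itemize}
\item[(a)] If $|\varPsi|\le C\varpi$ and
$\widehat\varPsi\in L^1(|\nu|)$, then
$\int\widehat\nu\,\varPsi\dd k=\int\widehat\varPsi\dd\nu$.
\item[(b)] Suppose that $\nu$ is concentrated on $\{t\ge0\}$. For
almost every $k'$, the function $f=\widehat\nu(\cdot,k')$ is such that
$f(s)/(s-\ii)^2$ lies in the Hardy space $H^1$ of the lower
half-plane. Its holomorphic extension satisfies
\[
 f(s-\ii y)=(P_y*f)(s),\qquad
 \log|f(s-\ii y)|\le(P_y*\log|f|)(s).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\phi_\delta$ be a Gaussian approximate identity. The formula
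holds for the Schwartz function $(\varPsi*\phi_\delta)\widehat{\phi_\eta}$.
Let $\eta\to0$ and then $\delta\to0$. Dominated convergence applies on
both sides, because $\varpi*\phi_\delta\le C\varpi$ for $\delta\le1$.

(b) Apply (a) to $\varPsi=e^{2\pi\ii\tau s}(s-\ii)^{-2}\varphi(k')$,
with $\tau<0$ rational and $\varphi$ a Schwartz function. Here,
$\widehat\varPsi$ vanishes on $\{t\ge0\}$. So, for almost every $k'$,
the inverse transform of the integrable function $f(s)/(s-\ii)^2$
vanishes on $(-\infty,0)$, which is the first claim. A conformal map
turns $f$ into an $H^1$ function on the disc, and the remaining claims
are the Poisson formula and Jensen's inequality for that space
\cite[Ch.~II]{Gar}.
\end{proof}

\section{Entropy and one-sided kernels}\label{Kernels}

Positive entropy enters our estimates only through the next result.

\begin{prop}\label{kernel}
Let $h(m)>0$. There are numbers $v>0$ and $0<\ve<1$, a finite set
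$F\subset\varDelta$, and a positive, translation bounded measure
$\varGamma$ on the locally finite set $\varDelta'=\varDelta+F-F$, with
the following property. Let $\preceq$ be any total order on $\R^d$,
and let $S$ be a periodic union of cubes $n+[0,1)^d$, $n\in\Z^d$, of
density at least $1-\ve$. Then, there is a real measure $\kappa$ such
that
\begin{itemize}
\item[(K1)] $|\kappa|\le\varGamma$, $\kappa(\{0\})\ge v$, and each atom
of $\kappa$ has the form $y-x$ with $x\in S$ and $x\preceq y$;
\item[(K2)] $\bigl(\int|\psi|\dd|\kappa|\bigr)^2\le
\rho\int|\psi|^2\dd\varGamma$ for every function $\psi$;
\item[(K3)] $\widehat\kappa$ is a function, and
$|\widehat\kappa|^2\le\rho g$ almost everywhere.
\end{itemize}
\end{prop}

\begin{proof}
Fix $0<h<\min\{1,h(m)\}$. By Lemma~\ref{growth}, there is an integer
$M>2R$ with $\log\card(\varDelta\cap B_{2\sqrt dM})\le hM^d/4$. Put
$F=\varDelta\cap B_{\sqrt dM}$ and $Q_n=[0,nM)^d$.

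\smallskip
Step 1: Marked points. Divide $Q_n$ into $n^d$ half-open cubes $J$ of
side $M$. Let $p_J$ be the lexicographically first point of
$\xi\cap J$, and let $p$ be this point for $J=[0,M)^d$. The random
variables
\[
 Z=(\xi\cap Q_n)-p\qquad\text{and}\qquad\varPi=(p_J-p)_J
\]
take finitely many values. We claim that the conditional Shannon
entropy satisfies
\begin{equation}\label{relative}
 H(Z\mid\varPi)\ge h|Q_n|/2\qquad\text{for large $n$.}
\end{equation}
Consider the finite partition of $\varOmega$ that records which
half-open dyadic cubes of side $2^{-j}$ in $[0,1)^d$ meet $\xi$. These
partitions increase with $j$, and their $\Z^d$-translates together
separate points. Their dynamical entropies thus tend to $h(m)$. Hence,
there is a $j$ such that the collection $Y$ of such cubes in $Q_n$
that meet $\xi$ has $H(Y)\ge h|Q_n|$ for all $n$.

Given $Z$, the variable $Y$ is a function of $p\in[0,M)^d$. As $p_i$
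runs through $[0,M)$, each integer $\lfloor2^j(z_i+p_i)\rfloor$ with
$z\in Z$ jumps at most $2^jM$ times. So $Y$ has at most
$(1+2^jM\card Z)^d$ possible values, and $H(Y\mid Z)=O(\log n)$.
Moreover, $\varPi$ is determined by the $n^d-1$ differences
$p_J-p_{J'}$ along a spanning tree of adjacent cubes, whence
$H(\varPi)\le h|Q_n|/4$. Now,
$H(Z\mid\varPi)\ge H(Y)-H(Y\mid Z)-H(\varPi)$ gives \eqref{relative}.

The set $\varSigma=\bigcup_J(p_J-p+F)$ is determined by $\varPi$,
contains $Z$, and satisfies $\varSigma-\varSigma\subset\varDelta'$. It
lies within a bounded distance of $Q_n$ and has at most $N_0$ points
in any unit cube, with $N_0$ independent of $n$ and $\xi$. Put
$\ve=h/(8N_0)$. For $S$ as in the statement and large $n$,
\begin{equation}\label{count}
 \card\varSigma\le2N_0|Q_n|,\qquad
 \card(\varSigma\setminus S)\le h|Q_n|/4.
\end{equation}

\smallskip
Step 2: Innovations. For $x\in\varSigma$, let $\eta_x=1_Z(x)$, let
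$q_x$ be the conditional expectation of $\eta_x$ given $\varPi$ and
all $\eta_y$ with $y\in\varSigma$, $y\prec x$, and put
$\mu_x=1_S(x)(\eta_x-q_x)$. Conditionally on $\varPi$, the $\mu_x$ are
pairwise orthogonal, $\mu_x$ is orthogonal to $\eta_y$ for $y\prec x$,
and
\[
 \E(\mu_x\eta_x\mid\varPi)=\E(\mu_x^2\mid\varPi)
 =1_S(x)\,\E\bigl(q_x(1-q_x)\mid\varPi\bigr)\le\E(\eta_x\mid\varPi).
\]
The entropy of the distribution $(q,1-q)$ is at most
$2\sqrt{q(1-q)}\le1$. The chain rule, \eqref{relative} and
\eqref{count} thus give
$h|Q_n|/4\le2\,\E\sum_{x\in\varSigma\cap S}\sqrt{q_x(1-q_x)}$. By
Cauchy--Schwarz, with $v=h^2/(128N_0)$,
\begin{equation}\label{variance}
 v|Q_n|\le\E\sum_{x\in\varSigma}\mu_x^2\le\E\card Z=\rho|Q_n|.
\end{equation}

\smallskip
Step 3: Passage to the limit. Define
\[
 \kappa_n=\frac1{|Q_n|}\,\E\sum_{x,y\in\varSigma}\mu_x\eta_y\,\delta_{y-x},
 \qquad
 \varGamma_n=\frac1{|Q_n|}\,\E\sum_{x,y\in\varSigma}\delta_{y-x}.
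\]
The terms of $\kappa_n$ with $y\prec x$ cancel by orthogonality, so
this pair satisfies (K1). For finitely supported $\psi$, orthogonality
also yields
\[
 \Bigl|\int\psi\dd\kappa_n\Bigr|^2\le\frac{\rho}{|Q_n|}\,
 \E\sum_{y\in\varSigma}\Bigl|\sum_{x\in\varSigma}\mu_x\psi(y-x)\Bigr|^2
 \le\rho\int|\psi|^2\dd\varGamma_n.
\]
Likewise, by \eqref{variance},
\[
 |\widehat{\kappa_n}(k)|^2\le\frac{I_n(k)}{|Q_n|}\,
 \E\Bigl|\sum_{x\in\varSigma}\mu_xe^{2\pi\ii k\cdot x}\Bigr|^2
 \le\rho I_n(k).
\]
For large $n$, the measure $\varGamma_n$ gives mass at most $2N_0^2$
to every unit cube. It depends neither on the order nor on $S$. Fix a
subsequence along which $\varGamma_n\to\varGamma$ at each point of
$\varDelta'$, and a further one along which $\kappa_n\to\kappa$ in the
same sense. Then (K1) holds. So does (K2), by a choice of signs for
$\psi$ and monotone convergence.

Finally, $\kappa_n\to\kappa$ as tempered distributions, while
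$(\widehat{\kappa_n})$ is bounded in $L^2_{\rm loc}$ by
\eqref{periodogram}. Hence $\widehat\kappa\in L^2_{\rm loc}$, and weak
lower semicontinuity gives
$\int\varphi|\widehat\kappa|^2\dd k\le\rho\int\varphi\dd\widehat\gamma$
for all $0\le\varphi\in C_c^\infty$. Comparing absolutely continuous
parts proves (K3).
\end{proof}

\section{Level sets of the diffuse intensity}\label{Level}

We first show how smallness of a Fourier transform survives when one
coordinate is integrated out. For $G\ge0$ on $\R^j$ with
$\|G\|_*<\infty$, put
\[
 N_G(k')=1+\int_\R\frac{G(s,k')}{1+s^2}\dd s,\qquad
 A_G(k')=\int_0^1\log^-G(s,k')\dd s.
\]
Fix $0<\lambda\le1$ and an even real Schwartz function $b$ on $\R$
with $b(0)=1$ and $\widehat b$ compactly supported. We use cut-off
functions of Ehrenpreis type. For an integer $w\ge2$, let $\chi_w$ be
the $2w$-fold convolution power of the uniform probability density on
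$[-\lambda/2,\lambda/2]$, divided by its value at $0$. That value is
the maximum, and is therefore at least $1/(2w)$. The function
$\beta_w=b\chi_w$ is even, and
\[
 \beta_w(0)=1,\qquad|\beta_w|\le|b|,\qquad
 \operatorname{supp}\beta_w\subset[-\lambda w,\lambda w].
\]
For a translation bounded measure $\nu$ on $\R^j$, let $\nu^{[w]}$ be
the image of $\beta_w(t)\nu$ under $(t,z')\mapsto z'$. It is again
translation bounded.

\begin{lemma}\label{descent}
There is a constant $C_0\ge1$, depending only on $b$ and $\lambda$,
such that the following holds. If $\nu$ is concentrated on
$\{t\ge-w\}$ and $\widehat\nu$ is a function with $|\widehat\nu|\le G$,
then, almost everywhere,
\[
 \bigl|\widehat{\nu^{[w]}}\bigr|\le G^{[w]}:=
 \begin{cases}C_0N_G\,e^{-2w}&\text{where }A_G\ge C_0w,\\
 C_0N_G&\text{elsewhere.}\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\widehat{\beta_w}=\widehat b*\widehat{\chi_w}$ and
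$|\widehat{\chi_w}(\zeta)|\le2w\,|\sin(\pi\lambda\zeta)/(\pi\lambda\zeta)|^{2w}$
for complex $\zeta$. Since $\widehat b$ has compact support, there are
$K$ and $C$, independent of $w$, such that for $0\le y\le1$
\begin{equation}\label{cutoff}
 |\widehat{\beta_w}(s-\ii y)|\le
 \begin{cases}Ce^{2\pi wy}&\text{for all }s,\\
 Ce^{-9w}s^{-4}&\text{for }|s|\ge K.\end{cases}
\end{equation}
By Lemma~\ref{hardy}(a), the transform of $\nu^{[w]}$ at $k'$ is
$\int f\widehat{\beta_w}\dd s$, where $f=\widehat\nu(\cdot,k')$. The
case $y=0$ of \eqref{cutoff} bounds this by $CN_G$.

Lemma~\ref{hardy}(b) applies to $f_0(s)=e^{-2\pi\ii ws}f(s)$. Since
$P_1(s-\sigma)\le(1+s^2)/(1+\sigma^2)$, concavity gives
$(P_1*\log^+G)(s)\le\log((1+s^2)N_G)$. Also, $P_1*\log^-G\ge cA_G$ on
$[-K,K]$, with $c=c(K)>0$. Therefore,
\[
 |f(s-\ii)|=e^{2\pi w}|f_0(s-\ii)|\le e^{2\pi w}(1+s^2)N_G
\]
for all $s$, with an additional factor $e^{-cA_G}$ for $|s|\le K$. The
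function $f\widehat{\beta_w}$ is the product of the $H^1$ function
$f_0(\zeta)/(\zeta-\ii)^2$ and an entire function that is bounded for
$-1\le\operatorname{Im}\zeta\le0$. We may thus move the integral to
$\R-\ii$, and \eqref{cutoff} gives
\[
 \Bigl|\int f\widehat{\beta_w}\dd s\Bigr|\le
 CN_G\bigl(e^{4\pi w-cA_G}+e^{(2\pi-9)w}\bigr).
\]
The claim follows for large $C_0$.
\end{proof}

Note that, whatever $w$ is,
\begin{equation}\label{norms}
 \|G^{[w]}\|_*\le C_0\|N_G\|_*=C_0(\pi^{j-1}+\|G\|_*).
\end{equation}

\begin{theorem}\label{level}
If $h(m)>0$, there is a constant $C$ such that
\[
 \bigl|\{k\in a+[0,1]^d : g(k)\le e^{-\tau}\}\bigr|
 \le C\,\frac{(\log\tau)^{d-1}}{\tau}
\]
for all $a\in\R^d$ and $\tau\ge2$. For $d=1$, one even has
$\int_a^{a+1}\log^-g\le C$.
\end{theorem}

\begin{proof}
Take $v$, $\ve$ and $\varGamma$ from Proposition~\ref{kernel}, and put
$\lambda=\ve/(3d)$. After replacing $b(t)$ by $b(Lt)$ with $L$ large,
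dominated convergence lets us assume
\begin{equation}\label{narrow}
 \int_{z\ne0}\ \prod_{i=1}^d|b(z_i)|\dd\varGamma(z)\le v/2.
\end{equation}
Let $G_0(k)=\sqrt{\rho g(a+k)}$. For integers $w_1,\dots,w_d\ge2/\lambda$,
define $G_j=G_{j-1}^{[w_j]}$ on $\R^{d-j}$. By \eqref{norms}, the norms
$\|G_j\|_*$ are bounded independently of $a$ and the $w_i$. We claim
that, for every choice of the $w_i$, the number $G_d$ satisfies
\begin{equation}\label{bottom}
 G_d\ge v/2.
\end{equation}

Order the points $x\in\R^d$ by comparing the vectors
$(\lfloor x_1/w_1\rfloor,\dots,\lfloor x_d/w_d\rfloor,x_1,\dots,x_d)$
lexicographically. Put $m_i=\lceil\lambda w_i\rceil\le\frac32\lambda w_i$,
and let $S$ consist of all $x$ with $x_i\in[m_i,w_i-m_i)+w_i\Z$ for
each $i$. Its density is at least $1-3d\lambda=1-\ve$, so
Proposition~\ref{kernel} provides a measure $\kappa$. Let $z=y-x$ with
$x\in S$ and $x\preceq y$. If $|z_i|\le\lambda w_i$ for all $i<j$, then
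$\lfloor y_i/w_i\rfloor=\lfloor x_i/w_i\rfloor$ for these $i$. Hence
$\lfloor y_j/w_j\rfloor\ge\lfloor x_j/w_j\rfloor$, and $z_j>-w_j$.

Now, set $\nu_0=e^{-2\pi\ii a\cdot z}\kappa$ and
$\nu_j=\nu_{j-1}^{[w_j]}$. We have just seen that $\nu_{j-1}$ is
concentrated on $\{t\ge-w_j\}$. By (K3) and Lemma~\ref{descent},
$|\widehat{\nu_j}|\le G_j$ for all $j$. On the other hand,
$\nu_d=\int\prod_i\beta_{w_i}(z_i)\dd\nu_0$ has modulus at least $v/2$,
by (K1) and \eqref{narrow}. This proves \eqref{bottom}.

The functions $G_j$ do not involve $\kappa$, and $G_j$ does not depend
on $w_{j+1},\dots,w_d$. We show, by descending induction on $j\le d-1$,
that
\begin{equation}\label{induction}
 \bigl|\{k\in[0,1]^{d-j} : G_j(k)\le e^{-\tau}\}\bigr|
 \le C(\log\tau)^{d-j-1}/\tau\qquad(\tau\ge2),
\end{equation}
uniformly in $a$ and $w_1,\dots,w_j$. Write $A=A_{G_j}$ and $N=N_{G_j}$.
For $j=d-1$, the inequality $A\ge C_0w_d$ would give
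$v/2\le Ce^{-2w_d}$ by \eqref{bottom}, which is false for large $w_d$.
So $A\le C$. This yields \eqref{induction} for $j=d-1$, and also the
statement for $d=1$.

Let $j<d-1$, and take $w_{j+1}=w$. Wherever $A\ge C_0w$, either
$G_{j+1}\le e^{-w}$ or $C_0N>e^w$. The induction hypothesis and
\eqref{norms} imply
\[
 \bigl|\{k'\in[0,1]^{d-j-1} : A(k')\ge C_0w\}\bigr|
 \le C(\log w)^{d-j-2}/w+Ce^{-w}
\]
for all integers $w\ge2/\lambda$. The left-hand side of
\eqref{induction} is at most $\tau^{-1}\int\min\{A,\tau\}\dd k'$, the
integral being over $[0,1]^{d-j-1}$. Summing the last estimate over
$w\le\tau$ completes the induction. The case $j=0$ gives the theorem.
\end{proof}

The logarithms arise because each width $w$ needs its own order. They
disappear when the points lie in discrete layers.

\begin{definition}
The set $\omega$ is of \emph{product type} if, in suitable linear
coordinates, it is contained in $\varLambda_1\times\dots\times\varLambda_d$
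with Meyer sets $\varLambda_i\subset\R$.
\end{definition}

\begin{theorem}\label{product}
If $\omega$ is of product type and $h(m)>0$, the integrals of
$\log^-g$ over unit cubes are uniformly bounded.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{kernel} with $S=\R^d$ and the lexicographic
order of the given coordinates, and then pass to these coordinates and
their duals. Finite sums and differences of copies of a Meyer set are
uniformly discrete \cite{Moo}. So $\varDelta'\subset\prod_i\varLambda_i'$
with uniformly discrete sets $\varLambda_i'\ni0$.

We can choose $b$ to vanish on each $\varLambda_i'\setminus\{0\}$.
Indeed, start from any admissible $b_0$. For large $L$, the matrix
$(b_0(L(x-y)))_{x,y\in\varLambda_i'}$ is close to the identity on
$\ell^\infty$. Hence, some function $b_i(t)=\sum_yc_yb_0(L(t-y))$ with
bounded real coefficients is $1$ at $0$ and vanishes on the rest of
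$\varLambda_i'$. Take $b(t)=b_0(t)\prod_{i=1}^db_i(t)b_i(-t)$ and
$\lambda=1$.

Let $\nu_j$ be the restriction of $e^{-2\pi\ii a\cdot z}\kappa$ to
$\{z_1=\dots=z_j=0\}\simeq\R^{d-j}$. For $j<d$, it is concentrated on
$\{t\ge0\}$, and $\nu_j^{[w]}=\nu_{j+1}$ for \emph{every} $w\ge2$. With
$G_j=|\widehat{\nu_j}|$, Lemma~\ref{descent} thus gives
$G_{j+1}\le G_j^{[w]}$ for all $w$. The norms $\|G_j\|_*$ are bounded
by \eqref{norms}, and optimising over $w$ at each point shows that
\[
 A_{G_j}\le C\bigl(1+\log N_{G_j}+\log^-G_{j+1}\bigr).
\]
Integrating over unit cubes, we get
$\int\log^-G_j\le C(1+\int\log^-G_{j+1})$. Since $G_d\ge v$, the claim
follows from (K3).
\end{proof}

\begin{ex}
Let $\zeta$ be a non-real root of unity, and let $\omega\subset\Z[\zeta]$
be a Delone set on which all Galois automorphisms other than the
identity and complex conjugation are bounded. The coordinates of its
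points in the basis $1,\zeta$ lie in $\Z[\zeta+\bar\zeta]$ and have
bounded non-trivial conjugates, so they belong to a model set in $\R$.
Thus, $\omega$ is of product type. This covers all Delone subsets of
the Penrose and Ammann--Beenker vertex sets.
\end{ex}

\section{Spherical averages and Szeg\H{o}'s condition}\label{Spherical}

Let $\bar g_a(r)$ be the mean of $g$ over the sphere of radius $r$
about $a$. For $a=0$, this is the diffuse intensity averaged as in a
powder experiment. For these averages, the exponent $1$ is attained
with no further assumption on $\omega$.

\begin{theorem}\label{powder}
If $h(m)>0$, then, for every $K\ge1$,
\[
 \sup_{a\in\R^d}\int_{B_K}\log^-\bar g_a(|k|)\dd k<\infty.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{level}, we may assume $d\ge2$. Take parameters
$L,T\ge1$. Constants $C$ may depend on $K$ and $m$, but not on $a$, $L$
or $T$. Put
\[
 u(k)=1_{B_K}(k)\min\{T,\log^-\bar g_a(|k|)\},\qquad
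 y(k')=\frac1L\int_\R u(s,k')\dd s,
\]
as well as $E=\{k' : y(k')\ge K\}$ and $V=\int_Ey\dd k'$. The function
$y$ is bounded and vanishes for $|k'|>K$. As $\int u\le L(V+C)$, it is
enough to bound $V$ for one value of $L$, and to let $T\to\infty$. We
use the test function $\varPsi(s,k')=1_E(k')\,yP_y(s)$, where $y=y(k')$.
It satisfies $0\le\varPsi\le1/\pi$, is dominated by a multiple of
$\varpi$, and has the transform
\[
 \psi(t,z')=\int_Ey\,e^{-2\pi y|t|}e^{-2\pi\ii k'\cdot z'}\dd k',
 \qquad\psi(0)=\int\varPsi=V.
\]

\smallskip
Step 1: An inequality for each rotation. For $O\in{\rm SO}(d)$, define
\[
 D_1(O)=\int_{z\ne0}|\psi(O^{-1}z)|^2\dd\varGamma(z),\qquad
 D_2(O)=\int g(a+Ok)\,e^{u(k)}\varPsi(k)\dd k.
\]
We claim that
\begin{equation}\label{rotation}
 vV\le\sqrt{\rho D_1(O)}+\sqrt{\rho\,e^{-L/(2\pi)}\,VD_2(O)}.
\end{equation}
Assume $D_1(O)<\infty$. Apply Proposition~\ref{kernel} with $S=\R^d$
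and the order that compares the vectors $O^{-1}x$ lexicographically.
Let $\nu$ be the image of $e^{-2\pi\ii a\cdot z}\kappa$ under $O^{-1}$.
It is concentrated on $\{t\ge0\}$, and
$|\widehat\nu(k)|^2\le\rho g(a+Ok)$. By (K2), $\psi\in L^1(|\nu|)$. So
(K1), (K2) and Lemma~\ref{hardy} give
\[
 vV-\sqrt{\rho D_1(O)}\le\Bigl|\int\psi\dd\nu\Bigr|
 =\Bigl|\int\widehat\nu\,\varPsi\dd k\Bigr|
 =\Bigl|\int_Ey\,\widehat\nu(-\ii y,k')\dd k'\Bigr|.
\]
For $k'\in E$ and $|s|\le K$, we have $P_y(s)\ge1/(2\pi y)$. Hence
$\int uP_y\dd s\ge L/(2\pi)$. By Lemma~\ref{hardy}(b) and concavity of
the logarithm,
\[
 |\widehat\nu(-\ii y,k')|^2\le\exp\int P_y\log|\widehat\nu|^2\dd s
 \le e^{-L/(2\pi)}\int|\widehat\nu|^2e^uP_y\dd s.
\]
Cauchy--Schwarz with respect to $y\dd k'$ now proves \eqref{rotation}.

\smallskip
Step 2: The Haar mean of $D_1$ is at most $CV$. Plancherel's theorem in
$z'$ gives
\[
 \|\psi\|_2^2=\frac V{2\pi},\qquad
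 \|t\,\partial_t\psi\|_2^2=\frac V{4\pi},\qquad
 \|\nabla_{z'}\psi\|_2^2\le2\pi K^2V.
\]
Let $r_0>0$ be the length of a shortest non-zero vector in
$\varDelta'$. For $|z|\ge r_0$ and $t\ne0$, the radial derivative obeys
$|\partial_r\psi|\le|t\,\partial_t\psi|/r_0+|\nabla_{z'}\psi|$. So
$\varPhi=|\psi|^2+|\partial_r\psi|^2$ has integral at most $CV$ over
$\{|z|\ge r_0\}$. For almost every unit vector $\vartheta$,
\[
 |\psi(r\vartheta)|^2\le2\int_r^{r+1}\varPhi(r'\vartheta)\dd r'.
\]
Write $\bar\varPhi(r)$ for the spherical mean of $\varPhi$. Since
$\varGamma$ is translation bounded,
\[
 \int D_1(O)\dd O\le2\int_{r_0}^\infty\bar\varPhi(r)\,
 \varGamma\bigl(\{r-1\le|z|\le r\}\bigr)\dd r
 \le C\int_{r_0}^\infty\bar\varPhi(r)\,r^{d-1}\dd r\le CV.
\]

\smallskip
Step 3: The Haar mean of $D_2$ is at most $C(1+V)$. As
$\bar g_ae^u\le1+\bar g_a$, this mean is at most
$V+\int\bar g_a(|k|)\varPsi(k)\dd k$. The region $|s|\le K$ contributes
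at most $C$ to the integral, because $\varPsi\le1/\pi$. For
$|s|\ge K\ge|k'|$, the radius $r=|k|$ lies between $|s|$ and
$\sqrt2|s|$. Also, $\int_n^{n+1}\bar g_a(r)\dd r\le C$ for $n\ge1$,
since the corresponding shell is covered by $Cn^{d-1}$ unit cubes.
Substituting $r$ for $s$, we find
\[
 \int_{|s|\ge K}\bar g_a(|k|)P_y(s)\dd s\le
 C\int_1^\infty\bar g_a(r)P_y(r)\dd r\le C\sum_{n\ge1}P_y(n)\le C.
\]
So the region $|s|\ge K$ contributes at most $CV$.

\smallskip
Finally, average \eqref{rotation} over $O$. If $V\ge1$, we obtain
$vV\le C\sqrt V+Ce^{-L/(4\pi)}V$. Choosing $L$ with
$Ce^{-L/(4\pi)}\le v/2$ bounds $V$ independently of $a$ and $T$.
\end{proof}

\section{Diffuse diffraction and entropy $0$}\label{Diffraction}

It remains to pass from invariant measures to a single Delone set.

\begin{theorem}\label{main}
Let $\omega\subset\R^d$ be a Delone set with finite local complexity
and uniform cluster frequencies, and let $g$ be its diffuse intensity.
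Each of the following conditions implies $\hpc(\omega)=0$.
\begin{itemize}
\item[(a)] The quantity
$\tau(\log\tau)^{1-d}\,\bigl|\{k\in a+[0,1]^d : g(k)\le e^{-\tau}\}\bigr|$
is unbounded for $a\in\R^d$ and $\tau\ge2$. This holds in particular
if $|\log g|^p\notin L^1_{\rm loc}(\R^d)$ for some $0<p<1$.
\item[(b)] One has $\int_0^Kr^{d-1}\log\bar g_a(r)\dd r=-\infty$ for
some $a\in\R^d$ and $K>0$.
\item[(c)] One has $\log g\notin L^1_{\rm loc}(\R^d)$, and either $d=1$
or $\omega$ is of product type.
\end{itemize}
\end{theorem}

\begin{proof}
The hull carries a unique invariant probability measure $m$, whose
diffraction is that of $\omega$. If $\hpc(\omega)>0$, then $h(m)>0$ by
Theorem~\ref{vp}. Theorems~\ref{level}, \ref{product} and \ref{powder}
then exclude all three conditions. Here, we use that every positive
power of $\log^+g$ is locally integrable, and that
$\int_2^\infty\tau^{p-2}(\log\tau)^{d-1}\dd\tau<\infty$ for $p<1$.
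\end{proof}

\begin{remark}
Pure point diffraction gives $g=0$, so the theorem of \cite{BLR} is a
special case of (a), and also of (b). If $\omega$ does not have UCF,
the same proof gives $\hpc(\omega)=0$ provided that the diffuse
intensity of each invariant measure satisfies one of the three
conditions.
\end{remark}

\section{Deep zeros with positive entropy}\label{Examples}

We now show that every integrable depth is compatible with positive
entropy. The proof combines a block construction in the style of
Grillenberger \cite{Gri} with the pigeonhole principle.

\begin{theorem}\label{examples}
Let $u\ge0$ be integrable on a ball $B\subset\R^d$. There is a
repetitive Delone set $\omega\subset\Z^d$ with uniform cluster
frequencies such that $\hpc(\omega)>0$ and $\int_Be^ug<\infty$.
\end{theorem}

\begin{proof}
The diffraction of a subset of $\Z^d$ is $\Z^d$-periodic. After summing
the translates of $u$, we may thus assume $u\in L^1(\T^d)$, and aim at
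$\int_{\T^d}e^ug<\infty$.

For each integer $j\ge0$, exhaust $\{j\le u<j+1\}$ up to a null set by
compact subsets $F_{j,l}$, $l\ge0$, with $|F_{j,l}|\le2^{-j-l}$ for
$l\ge1$. Put $\delta_{j,l}=e^{-2j-l}$. Both $\sum e^{j+1}\delta_{j,l}$
and $\sum|F_{j,l}|\log(288/\delta_{j,l})$ converge. Discard finitely
many pairs, and list the others as $(F_n,\delta_n)_{n\ge1}$, so that
there are numbers $a_n>|F_n|$ with
\begin{equation}\label{budget}
 \sum_na_n\log(288/\delta_n)\le\tfrac14\log2.
\end{equation}
Since $g$ is integrable on $\T^d$ and $u$ is bounded on the discarded
sets, it suffices to achieve $\int_{F_n}g\le\delta_n$ for all $n$.
Choose finitely supported functions $c_n$ on $\Z^d$ such that
$|\widehat{c_n}|\le2$ everywhere, $|\widehat{c_n}|\ge1$ on $F_n$, and
the compact set $K_n=\{|\widehat{c_n}|^2\ge\delta_n/2\}$ has measure
less than $a_n$.

We construct families $\mathcal W_n$ of $0$--$1$ blocks on cubes of
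side $T_n$, starting from $T_0=1$ and $\mathcal W_0=\{0,1\}$. Write
$h_n=T_n^{-d}\log\card\mathcal W_n$. Given $\mathcal W_{n-1}$, let
$T=T_n$ be a large multiple of $T_{n-1}\card\mathcal W_{n-1}$. Let
$\mathcal V$ consist of the blocks of side $T$ that are tiled by members
of $\mathcal W_{n-1}$, each used equally often. By Stirling's formula,
$T^{-d}\log\card\mathcal V\to h_{n-1}$ as $T\to\infty$.

For large $T$, at most $a_nT^d$ frequencies of $(\Z/T\Z)^d$ lie in
$K_n$. The unitary discrete Fourier transform of a block, restricted to
these frequencies, lies in a ball of radius $T^{d/2}$ and real
dimension at most $2a_nT^d$. By the usual volume estimate, this ball is
covered by at most $(288/\delta_n)^{a_nT^d}$ sets of squared diameter
at most $\delta_nT^d/8$. Choose one that receives the largest number of
blocks from $\mathcal V$, and let $\mathcal W_n$ consist of these
blocks. For large $T$, we get $h_n\ge h_{n-1}-2a_n\log(288/\delta_n)$.
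By \eqref{budget}, $h_n\ge\frac12\log2$ for all $n$.

For $W,W'\in\mathcal W_n$, the cyclic convolution with $c_n$ satisfies
\[
 \|c_n*(W-W')\|_2^2\le4\cdot\delta_nT^d/8+(\delta_n/2)\,T^d=\delta_nT^d.
\]
It agrees with the ordinary convolution except at $O(T^{d-1})$ sites
near the boundary. Thus, if $T$ is large enough,
\begin{equation}\label{mean}
 \text{$|c_n*(\eta-\eta')|^2$ has upper mean at most $2\delta_n$}
\end{equation}
whenever $\eta,\eta'\in\{0,1\}^{\Z^d}$ are tiled by members of
$\mathcal W_n$ along the same grid.

The configurations tiled by $\mathcal W_n$ along some translate of
$T_n\Z^d$ form a decreasing sequence of non-empty subshifts. Take $\eta$
in a minimal subset of their intersection, and let $\omega$ be its
support. Then $\omega$ is repetitive, and it is a Delone set because
each block in $\mathcal W_1$ contains a $1$. A fixed pattern has the
same frequency in all blocks of $\mathcal W_{n+1}$, up to $O(1/T_n)$, so
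$\omega$ has UCF. All blocks of $\mathcal W_n$ occur in $\eta$. For
$n\ge1$, each is seen in a patch of radius $\sqrt d\,T_n$ about one of
its points, and a patch accounts for at most $T_n^d$ blocks in this
way. Hence $\hpc(\omega)>0$.

Finally, apply \eqref{mean} to $\eta$ and its translate by $lT_n$ in
the first coordinate, for $l\in\Z$. In terms of the diffraction, this
reads
\[
 \int_{\T^d}|\widehat{c_n}(k)|^2\,|1-e^{2\pi\ii lT_nk_1}|^2
 \dd\widehat\gamma(k)\le2\delta_n.
\]
Drop the singular part and let $l\to\infty$. The Riemann--Lebesgue
lemma gives $\int_{F_n}g\le\delta_n$.
\end{proof}

\begin{coro}\label{dichotomy}
Let $B\subset\R^d$ be a ball, and let $u\colon B\to[0,\infty)$ be
measurable and radial about its centre. The following are equivalent.
\begin{itemize}
\item[(i)] Every FLC Delone set with UCF and $\int_Be^ug<\infty$ has
patch counting entropy $0$.
\item[(ii)] $\int_Bu=\infty$.
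\end{itemize}
If $d=1$, or if {\rm(i)} is restricted to sets of product type, the
equivalence holds without the assumption that $u$ is radial.
\end{coro}

\begin{proof}
Theorem~\ref{examples} shows that (i) implies (ii). Conversely, let $a$
be the centre of $B$, and suppose that $\hpc(\omega)>0$ and
$\int_Be^ug=\int_Be^u\bar g_a<\infty$. Then
$u\le\log^+(e^u\bar g_a)+\log^-\bar g_a$ is integrable by
Theorem~\ref{main}(b). For the last statement, use $g$ in place of
$\bar g_a$ and Theorem~\ref{main}(c).
\end{proof}

\begin{remark}
On the unit ball, $u(k)=|k|^{-d}(\log(e/|k|))^{-2}$ lies in $L^1$, but
in no $L^p$ with $p>1$. For the set given by Theorem~\ref{examples},
the function $\log^+(e^ug)$ lies in $L^p(B_1)$ for every finite $p$,
and $u\le\log^+(e^ug)+\log^-g$. So $\log g\notin L^p_{\rm loc}$ for all
$p>1$, although the entropy is positive. The same applies to
$\log\bar g_0$. Consequently, Theorem~\ref{main}(a) is false for $p>1$,
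and the power of $\tau$ in Theorem~\ref{level} cannot be improved.
\end{remark}

\end{document}
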